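\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}

\title{On embeddings of suspensions, and conjugacy of\\ hyperbolic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dahmani's theorem that conjugacy in $\Out(F)$ is
decidable for automorphisms of a finitely presented group $F$ that have
hyperbolic suspensions. It uses neither the isomorphism problem for hyperbolic
groups nor equations in groups: finitely many linear inequalities on lengths
do the work instead. The method also recovers his theorem on relatively
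hyperbolic automorphisms of free groups without parabolic splitting.
\end{abstract}

\subsection*{Introduction}

Let $\phi$ be an automorphism of a finitely presented group $F$. Its
\emph{suspension} $G=F\rtimes_\phi\langle t\rangle$ carries a homomorphism
$\chi:G\to\Z$, with kernel $F$ and with $\chi(t)=1$. Let $(G',\chi')$ be the
suspension of another automorphism $\phi'$. An isomorphism $f:G\to G'$ with
$\chi'f=\chi$ amounts to a choice of $\psi=f|_F\in\Aut(F)$ and of $f(t)=t'u$,
$u\in F$, such that $\psi\phi(x)=u^{-1}\phi'\psi(x)u$ for all $x\in F$. So it
exists exactly when $\phi$ and $\phi'$ are conjugate in $\Out(F)$.

Sela \cite{S1} used this to decide conjugacy when the suspensions are rigid
torsion-free hyperbolic groups, and Dahmani \cite{D1} did so for all hyperbolic
suspensions. Dahmani's algorithm finds one isomorphism $G\to G'$ by the solution
of the isomorphism problem \cite{DG2}. It then computes a canonical JSJ
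decomposition, the relative automorphism groups of its vertex groups, and coset
representatives in $\Out(G')$ for the group of Dehn twists. It ends with a
linear Diophantine system. The algorithms borrowed from \cite{DG2} rest on
Rips' theory of $\R$-trees, on the structure theory of JSJ decompositions, and on
the extension of Makanin's algorithm to equations with rational constraints in
hyperbolic groups \cite{DG1}. The later work \cite{DT} enlarges the class of
automorphisms, and builds on the same tools. Barrett \cite{Ba} has shown how to
avoid Makanin's algorithm in the computation of the JSJ decomposition.

In this note we prove Dahmani's theorem (Theorem~\ref{thm;main}) keeping only
the first of these three theories. Apart from standard facts on trees and
hyperbolic groups, we quote two results, Theorems~\ref{thm;access}
and~\ref{thm;rips}. Neither is about algorithms, or about suspensions.

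The key step is the following. Suppose first that $G$ has no non-trivial small
action on an $\R$-tree. By the Bestvina--Paulin argument \cite{Be,Pau}, the
embeddings $f:G\to G'$ have bounded length up to conjugacy. The difficulty is to
compute a bound, and this is where equations are usually needed. But the argument
only uses some explicit piecewise linear inequalities between the numbers
$|f(g)|$, $g\in G$, and it works for \emph{any real numbers} satisfying them.
Hence finitely many of these inequalities already imply a bound, and linear
programming finds it. For a general suspension, the same search lists the
embeddings up to Dehn twists, because two small splittings of $G$ are always
elliptic with respect to each other. We never need to know that the splitting
found is canonical, nor to compare it with a splitting of $G'$.

We know no earlier source for this use of linear inequalities, or for the direct
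proof of Proposition~\ref{prop;rigid}, which stands in for Dahmani's exclusion
of surface vertices. The other ideas are borrowed, and are proved again here.
Lemma~\ref{lem;edges}, which originates in \cite{Br2}, and the system
\eqref{eq;dioph} come from \cite{D1}. The commutator estimate in
Lemma~\ref{lem;segment} is Paulin's \cite{Pau}. Non-effective finiteness theorems
for embeddings are in \cite{RS,De}, and Lemma~\ref{lem;cohopf} is, in the
torsion-free case, an instance of a theorem of Sela \cite{S2}.

Section~\ref{sec;more}, which is not needed for Theorem~\ref{thm;main}, adapts
the proof to the main result of the sequel \cite{D2}.

\section{Preliminary on splittings and hyperbolic spaces}

We use the following classical facts on a hyperbolic group \cite{BH,CDP,Pap}.
From a finite presentation one can compute a hyperbolicity constant, solve the
word problem, and decide whether an element has infinite order. A subgroup either
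is virtually cyclic (possibly finite) or contains a free group of rank two. An
infinite virtually cyclic subgroup has finite index in its commensurator, hence
in its normalizer.

\subsection{Trees and splittings}

A subgroup is \emph{elliptic} in a tree if it fixes a point. An action on a
simplicial tree (without inversion), or on an $\R$-tree, is \emph{small} if the
pointwise stabilizers of non-degenerate arcs are virtually cyclic. A small
simplicial $G$-tree is \emph{universally elliptic} if its edge stabilizers are
elliptic in all small simplicial $G$-trees. Our first quoted result is a form of
Dunwoody's accessibility, and the second is a form of Rips' theorem.

\begin{thm}[{\cite[Theorem 1]{GL2}}]\label{thm;access}
A finitely presented group $G$ has a minimal small simplicial tree (possibly a
point) whose vertex stabilizers are finitely generated, and are elliptic in every
universally elliptic $G$-tree.
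\end{thm}

\begin{thm}[\cite{Gu}]\label{thm;rips}
A minimal small action of a hyperbolic group on an $\R$-tree is a limit of small
actions on metric simplicial trees, in the sense that the translation length of
each element converges.
\end{thm}

Our algorithm handles splittings in the following form. Take a finite connected
oriented graph, with edge set $E$ and a base vertex $v_0$. Take a finite
presentation $\langle S_v\mid R_v\rangle$ for each vertex $v$. For each edge $e$
from $v$ to $w$, take finitely many words $a_{e,j}$ in $S_v$ and $b_{e,j}$ in
$S_w$, among them a preferred pair $(a_e,b_e)$. Put
$\Sigma=E\sqcup\bigsqcup_v S_v$, and form the \emph{Bass group}
\[
 B=\langle\,\Sigma\mid R_v,\ \ e^{-1}a_{e,j}e=b_{e,j}\,\rangle .
\]
Viewing the letters of $S_v$ as loops at $v$, and the relators as $2$-cells,
turns the graph into a finite $2$-complex $K$. The group $B$ is the fundamental
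group of $K$ with all vertices identified. So $B$ is the free product of
$\pi_1(K,v_0)$ and a free group, and each \emph{vertex group}
$\langle S_v\rangle\le B$ is conjugate into $\pi_1(K,v_0)$.

A \emph{marked splitting} of $G$ consists of such data and an identification
$G=\pi_1(K,v_0)$, such that, in $B$, each $a_e$ has infinite order and commutes
with all $a_{e,j}$. If $G$ is hyperbolic, its marked splittings can be enumerated,
by searching for isomorphisms between finite presentations. For $k\in\Z^E$, the
\emph{Dehn twist} $\tau_k\in\Aut(B)$ fixes every $S_v$ and sends each $e$ to
$a_e^{k_e}e$. Its inverse is $\tau_{-k}$, and it preserves $G$.

\subsection{Isometries along a segment}

Let $X$ be a geodesic space that is $\delta$-hyperbolic, in the sense that
\begin{equation}\label{eq;four}
 d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+\delta .
\end{equation}
If $p$ lies on a geodesic $[x_0,x_1]$, then \eqref{eq;four} and the triangle
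inequality give $0\le d(p,z)-\max_i\big(d(x_i,z)-d(x_i,p)\big)\le\delta$ for all
$z$. Using this twice we get, for $q\in[y_0,y_1]$,
\begin{equation}\label{eq;between}
 0\ \le\ d(p,q)-\max_{i,j}\big(d(x_i,y_j)-d(x_i,p)-d(y_j,q)\big)\ \le\ 2\delta .
\end{equation}

\begin{lemma}\label{lem;segment}
Let a group act isometrically on $X$, so that for each point at most $N$ elements
move it by at most $12\delta$. Let $a,b$ be elements that move both $x$ and $y$
by at most $r$. Then $d(x,y)\le10Nr$ in each of the following cases:
\begin{enumerate}
\item the commutators $[a^i,b]$, $0\le i\le N$, are distinct;
\item $a$ has infinite order, and $d(x,y)\le d(x,a^ky)$ for all $k\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=Nr$, suppose that $L=d(x,y)>10R$, and let $\gamma:[0,L]\to X$ be a
geodesic from $x$ to $y$, with midpoint $m$. Let $g$ be $b$ or one of
$a^0,\dots,a^N$. It moves $x$ and $y$ by at most $R$, so $\sigma=d(x,gy)-L$
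satisfies $|\sigma|\le R$. We claim that
\begin{equation}\label{eq;transl}
 d\big(g\gamma(u),\gamma(u+\sigma)\big)\le3\delta
 \qquad\text{for } R\le u\le L-R .
\end{equation}
Indeed, the four terms of the maximum in \eqref{eq;between} are
\[
 d(x,gx)-2u-\sigma,\qquad d(y,gy)-2(L-u)+\sigma,\qquad 0,\qquad
 d(y,gx)+d(x,gy)-2L .
\]
The first two are at most $0$, and the last is at most $\delta$ by
\eqref{eq;four}. Note that \eqref{eq;transl} also says that $g^{-1}$ shifts
$\gamma$ by $-\sigma$, with the same error.

Applying \eqref{eq;transl} four times, we see that each $[a^i,b]$ moves $m$ by at
most $12\delta$: the shifts cancel, and the parameters stay within $4R$ of $L/2$.
This is impossible in the first case. In the second case, some $g=a^i$ with
$i\le N$ moves $m$ by more than $12\delta$, so its shift has $|\sigma|>9\delta$.
One of $h=g^{\pm1}$ sends $m$ within $3\delta$ of $\gamma(L/2-|\sigma|)$. Then
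$d(x,hy)\le d(x,hm)+L/2\le L-|\sigma|+3\delta<L$, a contradiction.
\end{proof}

\section{The embeddings of a hyperbolic suspension}

\subsection{A splitting with rigid vertex groups}

In this subsection $G=F\rtimes\Z$ is hyperbolic, and $F$ is infinite and finitely
generated. Call a subgroup $H\le G$ \emph{fibered} if $\chi(H)\ne0$ and $H\cap F$
is infinite and finitely generated.

\begin{lemma}\label{lem;edges}
Let a fibered subgroup $H$ act minimally on a small simplicial tree $T$ that is
not a point. Then $\chi(H_e)\neq0$ for every edge $e$, and $H_v\cap F$ is finitely
generated for every vertex $v$.
\end{lemma}

\begin{proof}
Put $F_H=H\cap F$. If this normal subgroup were elliptic, it would fix all of
$T$. It would then be an infinite subgroup of an edge stabilizer with infinite
index in its normalizer, which is impossible. Being finitely generated, $F_H$
therefore has a unique minimal subtree, on which it acts with finite quotient.
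This subtree is $H$-invariant, so it is $T$. Now $H/F_H\simeq\Z$ acts on the
finite graph $F_H\backslash T$, whence $\chi(H_e)\ne0$. As $H_e$ is virtually
cyclic, $H_e\cap F$ is finite. Finally, a splitting of a finitely generated group
over finite groups has finitely generated vertex groups.
\end{proof}

\begin{prop}\label{prop;rigid}
The group $G$ has a marked splitting whose vertex groups, once conjugated into
$G$, are elliptic in every small action of $G$ on an $\R$-tree.
\end{prop}

\begin{proof}
We first show that every minimal small simplicial $G$-tree $T$ is universally
elliptic. Let $e$ be an edge. By Lemma~\ref{lem;edges}, all edge stabilizers are
infinite. If all vertex stabilizers were virtually cyclic, they would all be
commensurable with $G_e$, so $G$ would commensurate $G_e$ and be virtually cyclic.
Thus some vertex stabilizer is not virtually cyclic. By minimality there are such
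vertices on both sides of $e$; let $v$ and $w$ be nearest to $e$ on each side. The
stabilizers of the edges of $[v,w]$ are commensurable, so $G_v\cap G_w$ contains
an element $z$ generating a finite index subgroup of $G_e$. By
Lemma~\ref{lem;edges}, $G_v$ and $G_w$ are fibered.

Suppose that $z$ is hyperbolic in another minimal small simplicial $G$-tree, and
let $\epsilon$ be an edge of its axis. This edge lies in the minimal subtrees of
$G_v$ and of $G_w$. By Lemma~\ref{lem;edges} again, $G_v\cap G_\epsilon$ and
$G_w\cap G_\epsilon$ are infinite, hence of finite index in $G_\epsilon$. Their
intersection is an infinite subgroup of $G_e$. So a non-trivial power of $z$ fixes
$\epsilon$, which is absurd.

Now let $T$ be given by Theorem~\ref{thm;access}. By the above, its vertex
stabilizers are elliptic in all small simplicial trees. By Theorem~\ref{thm;rips},
their elements are elliptic in all small $\R$-trees, and so are the stabilizers
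themselves, since they are finitely generated (Serre's lemma). Each edge
stabilizer is finite-by-$\Z$, so it has a central element $a_e$ of infinite order.
Since $G$ is finitely presented, finitely many relators of the vertex groups
suffice to present it. Thus $G\backslash T$ gives the required marked splitting.
\end{proof}

\subsection{Linear inequalities on lengths}

Let $G$ and $G'$ be hyperbolic groups, and fix a marked splitting of $G$. Let $X$
be the Cayley graph of $G'$, with base vertex $o$. Compute integers $\delta$ and
$N$ as in Lemma~\ref{lem;segment}; for $N$, the size of the ball of radius
$12\delta+1$ in $G'$ will do.

Introduce a real unknown $\ell(g)$ for each $g\in B$. For $g,h\in B$ and a rational
$\theta\in[0,1]$, set
\[
\begin{split}
 D(h;g,\theta)=\max\big\{\,&\ell(h)-2\theta\ell(g),\ \ \ell(hg)-\ell(g),\\
 &\ell(g^{-1}h)-\ell(g),\ \ \ell(g^{-1}hg)-2(1-\theta)\ell(g)\,\big\}.
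\end{split}
\]
Suppose that $\ell(g)=d(o,go)$ for an action of $B$ on a $\delta$-hyperbolic
geodesic space, and let $p$ be the point of $[o,go]$ at distance $\theta\ell(g)$
from $o$. Then \eqref{eq;between} reads
\begin{equation}\label{eq;D}
 D(h;g,\theta)\ \le\ d(p,hp)\ \le\ D(h;g,\theta)+2\delta .
\end{equation}
Consider the following countable family of conditions, where $g,h$ range over $B$
and $\theta,\theta'$ over the rationals of $[0,1]$.
\begin{itemize}
\item[(C1)] $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$, $\ell(gh)\le\ell(g)+\ell(h)$, and
the pseudo-distance $\ell(g^{-1}h)$ satisfies \eqref{eq;four} on each quadruple of
elements of $B$.
\item[(C2)] For each vertex $v$:\quad
$\max_{s\in S_v}\ell(s)\le\max_{s\in S_v}D(s;g,\theta)+2\delta+1$.
\item[(C3)] For each edge $e$:\quad $\ell(e)\le10N\max\{\ell(a_e),\ell(b_e)\}$.
\item[(C4)] For all $a,b\in G$ such that the $[a^i,b]$, $0\le i\le N$, are
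distinct:
\[
 |\theta-\theta'|\,\ell(g)\ \le\
 10N\Big(2\delta+\max_{c\in\{a,b\},\ \eta\in\{\theta,\theta'\}}D(c;g,\eta)\Big).
\]
\end{itemize}
Each condition is a finite Boolean combination of linear inequalities with rational
coefficients. As $B$ has solvable word problem, we can fix an effective enumeration
of them. Call an integer $n\ge1$ a \emph{certified bound} if every real solution of
the first $n$ conditions satisfies $\max_{s\in\Sigma}\ell(s)\le n$. This property
of $n$ is decidable by linear programming.

\begin{lemma}\label{lem;sound}
Every embedding $f:G\to G'$ is conjugate to $\rho\tau_k|_G$, for some $k\in\Z^E$ and
some homomorphism $\rho:B\to G'$ such that $\ell(g)=d(o,\rho(g)o)$ satisfies
{\rm (C1)--(C4)}.
\end{lemma}

\begin{proof}
Since $G$ is a free factor of $B$, we can extend $f$ to $B$. For each $v$, choose
$c_v\in G'$ minimizing $\max_{s\in S_v}d(c_vo,f(s)c_vo)$. Define
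$\rho_0(s)=c_v^{-1}f(s)c_v$ for $s\in S_v$, and $\rho_0(e)=c_v^{-1}f(e)c_w$ for an
edge $e$ from $v$ to $w$. This respects the relations of $B$, and $\rho_0|_G$ is
the conjugate of $f$ by $c_{v_0}$. Next, choose each $k_e$ so as to minimize the
length of $\rho_0(a_e^{-k_e}e)$, and put $\rho=\rho_0\tau_{-k}$. This changes
nothing on the sets $S_v$.

Condition (C1) is clear. Condition (C2) follows from \eqref{eq;D} and the choice of
$c_v$, because every point of $X$ is within $1/2$ of a vertex. Condition (C3) is the
second case of Lemma~\ref{lem;segment}, with $x=o$, $y=\rho(e)o$ and
$a=b=\rho(a_e)$; this element has infinite order because $\rho|_G$ is injective.
Condition (C4) follows from the first case, from \eqref{eq;D}, and from the
injectivity of $\rho|_G$.
\end{proof}

\begin{lemma}\label{lem;complete}
A marked splitting as in Proposition~\ref{prop;rigid} has a certified bound.
\end{lemma}

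\begin{proof}
If not, then for each $n$ there is a solution $\ell_n:B\to\R$ of the first $n$
conditions with $\lambda_n=\max_\Sigma\ell_n>n$. For a given $g$, finitely many of
the conditions (C1) imply $0\le\ell_n(g)\le\lambda_n|g|_\Sigma$. So a subsequence of
$\ell_n/\lambda_n$ converges pointwise. The limit $\ell$ has $\max_\Sigma\ell=1$,
and satisfies all the conditions with the additive constants removed. By (C1) it
defines a left-invariant $0$-hyperbolic pseudo-distance on $B$. Hence
$\ell(g)=d(o,go)$ for an action of $B$ on an $\R$-tree that is the union of the
segments $[o,go]$ (see \cite[Ch.~2, \S4]{Ch}). In this tree \eqref{eq;D} holds with
$\delta=0$, so $D$ is exactly the displacement.

The action of $G$ is small. Indeed, any arc contains a non-degenerate subarc of some
$[o,go]$ whose ends have rational parameters $\theta,\theta'$. If its stabilizer in
$G$ were not virtually cyclic, it would contain a basis $a,b$ of a free group. The
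$[a^i,b]$ would be distinct, and (C4) would say that the subarc has length $0$.

Therefore each $\langle S_v\rangle$ fixes a point. Approximating this point by
points of rational parameter, we deduce from (C2) that $\ell$ vanishes on every
$S_v$, hence on all $a_e$ and $b_e$. By (C3) it vanishes on $E$ too. This
contradicts $\max_\Sigma\ell=1$.
\end{proof}

\begin{prop}\label{prop;list}
There is a procedure that takes two hyperbolic groups $G,G'$ and, if it halts,
returns a marked splitting of $G$ and finitely many homomorphisms $\rho_i:B\to G'$
such that every embedding $G\to G'$ is conjugate to some $\rho_i\tau_k|_G$. It halts
whenever $G$ is a suspension of an infinite finitely generated group.
\end{prop}

\begin{proof}
Enumerate the pairs formed by a marked splitting and an integer $n$, until $n$ is a
certified bound for the splitting. Return all homomorphisms $B\to G'$ that send
$\Sigma$ into the ball of radius $n$. The output is correct by
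Lemma~\ref{lem;sound}. Termination follows from Proposition~\ref{prop;rigid} and
Lemma~\ref{lem;complete}.
\end{proof}

\section{Conjugacy and embeddings}

The next lemma spares us from testing surjectivity.

\begin{lemma}\label{lem;cohopf}
If $G$ is a hyperbolic suspension of an infinite finitely generated group, then
every embedding $h:G\to G$ is onto.
\end{lemma}

\begin{proof}
Proposition~\ref{prop;list}, with $G'=G$, has two consequences. First, the images of
the embeddings $G\to G$ fall into finitely many conjugacy classes. Second, some
$a\in G$ of infinite order has its images under these embeddings in finitely many
conjugacy classes: take $a$ conjugate into a vertex group, and recall that twists
fix the vertex groups.

By the first point, there are $m<n$ and $g\in G$ with $h^n(G)=gHg^{-1}$, where
$H=h^m(G)$. So conjugation by $g^j$ embeds $H$ in itself for all $j\ge0$. By the
second point applied to $H\simeq G$, there is $a\in H$ of infinite order such that
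$g^jag^{-j}$ lies in one conjugacy class of $H$ for infinitely many $j$. Replace $a$
by the first of these elements. Then $Hg^j$ meets the centralizer of $a$ in $G$ for
infinitely many $j$. But $\langle a\rangle\le H$ has finite index in this
centralizer, so only finitely many right cosets of $H$ meet it. Thus $g^r\in H$ for
some $r>0$, and $H=g^rHg^{-r}\subset gHg^{-1}\subset H$. So $h^n(G)=h^m(G)$, and $h$
is onto.
\end{proof}

\begin{thm}[Dahmani \cite{D1}]\label{thm;main}
One can decide, from a finite presentation of a group $F$ and two automorphisms
$\phi,\phi'$ of $F$ with word-hyperbolic suspensions, whether $\phi$ and $\phi'$ are
conjugate in $\Out(F)$.
\end{thm}

\begin{proof}
In parallel with what follows, run a coset enumeration on $F$. If $F$ is finite, it
halts, and we conclude by inspection. So the procedures below must always be correct,
but they need to reach an answer only when $F$ is infinite.

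Call a homomorphism between the suspensions $G,G'$ \emph{oriented} if it intertwines
$\chi$ and $\chi'$. The first procedure searches for a pair of mutually inverse
oriented homomorphisms, and answers ``yes'' if it finds one.

The second procedure computes the list $(\rho_i)$ of Proposition~\ref{prop;list}.
Write each generator $g$ of $G$ as a word in $\Sigma$, and let $n_e(g)$ be the
exponent sum of $e$ in this word. Then $\rho_i\tau_k|_G$ is oriented if and only if,
for each generator $g$,
\begin{equation}\label{eq;dioph}
 \chi'\rho_i(g)+\sum_{e\in E}k_e\,n_e(g)\,\chi'\rho_i(a_e)=\chi(g).
\end{equation}
For each $i$, decide whether this linear system has a solution $k\in\Z^E$. If it has,
pick one and put $f_i=\rho_i\tau_k|_G$. Twists are automorphisms of $G$, so
injectivity does not depend on $k$. Hence an oriented embedding $G\to G'$ exists if
and only if one of the finitely many $f_i$ is injective. The procedure searches for a
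non-trivial element in the kernel of each $f_i$, and answers ``no'' once it has found
them all. The third procedure is the second with $G$ and $G'$ exchanged.

All these answers are correct. Suppose that $F$ is infinite and that the last two
procedures run forever. Then there are oriented embeddings in both directions. Their
composites are onto by Lemma~\ref{lem;cohopf}, so they are isomorphisms, and the first
procedure halts.
\end{proof}

Atoroidal automorphisms of free groups have hyperbolic suspensions \cite{Br1}, which
gives the case that motivated \cite{D1}.

\begin{coro}
Conjugacy of atoroidal elements of $\Out(F_n)$ is decidable.
\end{coro}

\section{A few more automorphisms of free groups}\label{sec;more}

Now let $F\ne1$ be free of finite rank. Following \cite{D2}, say that $\phi$ is
\emph{RH-noPS} if two conditions hold. First, $G$ is hyperbolic relative to finitely
many proper subgroups $P_i=F_i\rtimes\langle t_i\rangle$, where $\chi(t_i)>0$, the
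subgroup $F_i\le F$ is non-trivial and finitely generated, and $t_i$ induces a
polynomially growing outer automorphism of $F_i$. Second, $G$ has no non-trivial
splitting over a parabolic subgroup in which all the $P_i$ are elliptic.

\begin{thm}[Dahmani \cite{D2}]\label{thm;more}
Conjugacy in $\Out(F)$ is decidable for pairs of RH-noPS automorphisms.
\end{thm}

The proof in \cite{D2} applies Theorem~\ref{thm;main} to Dehn fillings. We rerun the
argument above instead. An element is \emph{loxodromic} if it is not parabolic, and a
subgroup is \emph{elementary} if it is cyclic or parabolic. Since $G$ is torsion-free,
each $P_i$ is malnormal, a loxodromic cyclic group has finite index in its
commensurator, and a non-elementary subgroup contains a free group of rank two with a
loxodromic basis. Call a $G$-tree \emph{elementary} if its arc stabilizers are
elementary and the $P_i$ are elliptic.

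\subsection{The splitting}

We need two more results on $\R$-trees.
\begin{itemize}
\item[(a)] A minimal action of a free group of finite rank on an $\R$-tree with
trivial arc stabilizers has finitely many orbits of directions at branch points
\cite{GaL}.
\item[(b)] Let $H$ be hyperbolic relative to a finite family $\mathcal P$ of finitely
generated subgroups, and let $\mathcal H$ be another finite family of finitely
generated subgroups. If $H$ acts on an $\R$-tree with no fixed point, with elementary
arc stabilizers, and with $\mathcal P\cup\mathcal H$ elliptic, then $H$ splits
non-trivially over an elementary subgroup, with $\mathcal P\cup\mathcal H$ elliptic
\cite[\S9]{GL1}.
\end{itemize}

\begin{prop}\label{prop;relrigid}
If $\phi$ is RH-noPS, there is a minimal elementary simplicial $G$-tree $T$, with
loxodromic cyclic edge stabilizers, whose vertex stabilizers are finitely generated
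and elliptic in every elementary $\R$-tree $Y$.
\end{prop}

\begin{proof}
By assumption, the edge stabilizers of minimal elementary simplicial $G$-trees are
cyclic and loxodromic. So their infinite subgroups have finite index in their
commensurators. This is the only use of hyperbolicity in Lemma~\ref{lem;edges} and in
the first two paragraphs of the proof of Proposition~\ref{prop;rigid}.
Theorem~\ref{thm;access} also holds for trees in which the $P_i$ are required to be
elliptic \cite{GL2}. We thus get $T$ as in the statement, so far only for simplicial
$Y$.

Let us show that each edge stabilizer $G_e$ of $T$ is elliptic in any $Y$. Take
$v,w,z$ as in the proof of Proposition~\ref{prop;rigid}, and suppose that $z$ has an
axis in $Y$. Let $H$ be $G_v$ or $G_w$; it is fibered and non-elementary. We claim
that every arc $I$ of the axis has a subarc with non-trivial stabilizer in $H$.

Suppose not. On the minimal $H$-subtree, define the pseudo-distance from $x$ to $y$ as
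the Lebesgue measure of $[x,y]\cap H\cdot I$. The metric quotient $Y'$ is a minimal
$\R$-tree for $H$, and is not a point. An element fixing two points of $Y'$ fixes the
bridge between their preimages, hence a subarc of a translate of $I$. So arc
stabilizers in $Y'$ are trivial. It follows that $Y'$ is not a line, and that the
normal subgroup $H\cap F$ acts minimally. By (a), and since $H/(H\cap F)$ is infinite,
some non-trivial element of $H$ fixes a direction at a branch point, hence an arc.
This contradiction proves the claim.

Using the claim twice, we find an arc fixed by non-trivial elements $g\in G_v$ and
$g'\in G_w$. The group $\langle g,g'\rangle$ is parabolic, or cyclic with a
non-trivial element elliptic in $T$, so it fixes a vertex of $T$. The edge $e$
separates this vertex from $v$ or from $w$, so $g$ or $g'$ lies in $G_e$. But the
non-trivial elements of $G_e$ are hyperbolic in $Y$, like $z$. This is a contradiction.

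Finally, let $v$ be any vertex of $T$. The group $G_v$ is relatively quasiconvex
\cite{BW}, hence hyperbolic relative to its infinite intersections with conjugates of
the $P_i$ \cite[Theorem 9.1]{Hr}. These intersections are whole conjugates, because no
non-trivial parabolic element fixes an edge. If $G_v$ were not elliptic in $Y$, then
(b) would split it relative to them and to the incident edge groups. Refining $T$ by
this splitting would give an elementary simplicial tree in which $G_v$ is not elliptic,
contrary to the choice of $T$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm;more}]
\emph{The space.} Polynomial growth is decidable \cite{FH}. Given a finitely presented
group with solvable word problem, and finitely generated subgroups, the procedure of
\cite{DG3} halts exactly when the group is hyperbolic relative to them, and returns a
relative presentation and its isoperimetric constant. So we can find families $(P_i)$
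and $(P'_j)$ by enumeration. Let $X$ be the cusped space of $G'$ \cite{GM}, that is,
its Cayley graph with a combinatorial horoball on each parabolic coset. It is a
computable locally finite graph, and a constant $\delta$ is computable from the data
above (see \cite[\S2.1]{Ba}).

The $P_i$ are undistorted, and are thick, so not properly relatively hyperbolic
\cite{H,BDM}. Such a subgroup is parabolic in any relatively hyperbolic structure
\cite[Theorem 4.1]{BDM}. Hence the parabolic subgroups do not depend on the families
found, and every isomorphism $G\to G'$ \emph{preserves types}: it sends parabolic
elements to parabolic ones, and loxodromic to loxodromic. An element $g\in G'$ with
$d(o,g^2o)>d(o,go)+2\delta$ is loxodromic \cite[Ch.~9]{CDP}, and every loxodromic
element has a power satisfying this inequality. Searching also for a conjugation into
some $P'_j$, we can decide the type of an element of $G'$, and likewise of $G$. From now
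on, embeddings are required to preserve types.

\emph{Lemma~\ref{lem;segment} holds for loxodromic $a$.} Compute $N\ge2$ satisfying its
hypothesis at all points within $12\delta$ of the Cayley graph. If the midpoint $m$ is
deeper, the elements moving it by at most $12\delta$ lie in one maximal parabolic
subgroup $P$. The proof only needs that $P$ contain neither all the $a^i$ nor, in the
first case, all the $[a^i,b]$. Now $a\notin P$. If $P$ contained both $[a,b]\ne1$ and
$[a^2,b]=a[a,b]a^{-1}[a,b]$, malnormality would give $a\in P$.

\emph{The list.} Enumerate only the marked splittings in which each $P_i$ is conjugate
into a vertex group, and in which each $a_e$, and some letter of each $S_v$, is
conjugate to a loxodromic element of $G$. Proposition~\ref{prop;relrigid} provides one.
Their twists preserve types. Change the conditions as follows: double the right side of
(C2), impose (C4) only for loxodromic $a$, and add
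\begin{itemize}
\item[(C5)] $\ell(g^2)\le\ell(g)+2\delta$ for each parabolic $g\in G$.
\end{itemize}
Lemma~\ref{lem;sound} still holds, and only (C2) needs a word. A loxodromic element
preserves no horoball, so it moves a point $p$ by at least twice the distance from $p$
to the Cayley graph. Thus, if the image of $S_v$ moves $p$ by at most $M$, it moves a
nearest vertex of the Cayley graph by at most $2M+1$.

In the limit tree of Lemma~\ref{lem;complete}, (C5) makes parabolic elements elliptic,
hence also the finitely generated groups $P_i$, and (C4) makes the arc stabilizers in
$G$ elementary. So Proposition~\ref{prop;relrigid} applies, and we obtain
Lemma~\ref{lem;complete} and Proposition~\ref{prop;list}.

\emph{Conclusion.} The proof of Lemma~\ref{lem;cohopf} applies with $a$ loxodromic,
since the powers of $h$ and the conjugations used there preserve types. The algorithm is
that of Theorem~\ref{thm;main}, except that a map $f_i$ is also discarded when it is
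found to change the type of an element.
\end{proof}

{\footnotesize
\begin{thebibliography}{BDM}

\bibitem[Ba]{Ba} B. Barrett, Computing JSJ decompositions of hyperbolic groups,
J. Topol. 11 (2018); arXiv:1611.00652.

\bibitem[BDM]{BDM} J. Behrstock, C. Dru\c{t}u, L. Mosher, Thick metric spaces, relative
hyperbolicity, and quasi-isometric rigidity, Math. Ann. 344 (2009).

\bibitem[Be]{Be} M. Bestvina, Degenerations of the hyperbolic space, Duke Math. J. 56
(1988).

\bibitem[BW]{BW} H. Bigdely, D. Wise, Quasiconvexity and relatively hyperbolic groups
that split, Michigan Math. J. 62 (2013).

\bibitem[BH]{BH} M. Bridson, A. Haefliger, Metric spaces of non-positive curvature,
Springer, 1999.

\bibitem[Br1]{Br1} P. Brinkmann, Hyperbolic automorphisms of free groups, Geom. Funct.
Anal. 10 (2000).

\bibitem[Br2]{Br2} P. Brinkmann, Splittings of mapping tori of free group automorphisms,
Geom. Dedicata 93 (2002).

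\bibitem[Ch]{Ch} I. Chiswell, Introduction to $\Lambda$-trees, World Scientific, 2001.

\bibitem[CDP]{CDP} M. Coornaert, T. Delzant, A. Papadopoulos, G\'eom\'etrie et th\'eorie
des groupes, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[D1]{D1} F. Dahmani, On suspensions, and conjugacy of hyperbolic automorphisms,
Trans. Amer. Math. Soc. 368 (2016).

\bibitem[D2]{D2} F. Dahmani, On suspensions, and conjugacy of a few more automorphisms of
free groups, Part II of the arXiv version of \cite{D1}.

\bibitem[DG1]{DG1} F. Dahmani, V. Guirardel, Foliations for solving equations in groups:
free, virtually free, and hyperbolic groups, J. Topol. 3 (2010).

\bibitem[DG2]{DG2} F. Dahmani, V. Guirardel, The isomorphism problem for all hyperbolic
groups, Geom. Funct. Anal. 21 (2011).

\bibitem[DG3]{DG3} F. Dahmani, V. Guirardel, Presenting parabolic subgroups, Algebr. Geom.
Topol. 13 (2013).

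\bibitem[DT]{DT} F. Dahmani, N. Touikan, Reducing the conjugacy problem for relatively
hyperbolic automorphisms to peripheral components, arXiv:2103.16602.

\bibitem[De]{De} T. Delzant, L'image d'un groupe dans un groupe hyperbolique, Comment.
Math. Helv. 70 (1995).

\bibitem[FH]{FH} M. Feighn, M. Handel, Algorithmic constructions of relative train track
maps and CTs, Groups Geom. Dyn. 12 (2018).

\bibitem[GaL]{GaL} D. Gaboriau, G. Levitt, The rank of actions on $\R$-trees, Ann. Sci.
\'Ecole Norm. Sup. 28 (1995).

\bibitem[GM]{GM} D. Groves, J. Manning, Dehn filling in relatively hyperbolic groups,
Israel J. Math. 168 (2008).

\bibitem[Gu]{Gu} V. Guirardel, Approximations of stable actions on $\R$-trees, Comment.
Math. Helv. 73 (1998), 89--121.

\bibitem[GL1]{GL1} V. Guirardel, G. Levitt, Splittings and automorphisms of relatively
hyperbolic groups, Groups Geom. Dyn. 9 (2015), 599--663.

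\bibitem[GL2]{GL2} V. Guirardel, G. Levitt, JSJ decompositions of groups, Ast\'erisque 395
(2017); arXiv:1602.05139.

\bibitem[H]{H} M. Hagen, A remark on thickness of free-by-cyclic groups, Illinois J. Math.
63 (2019).

\bibitem[Hr]{Hr} G. C. Hruska, Relative hyperbolicity and relative quasiconvexity for
countable groups, Algebr. Geom. Topol. 10 (2010).

\bibitem[Pap]{Pap} P. Papasoglu, An algorithm detecting hyperbolicity, DIMACS Ser. Discrete
Math. Theoret. Comput. Sci. 25 (1996).

\bibitem[Pau]{Pau} F. Paulin, Outer automorphisms of hyperbolic groups and small actions on
$\R$-trees, in Arboreal group theory, MSRI Publ. 19, Springer, 1991.

\bibitem[RS]{RS} E. Rips, Z. Sela, Structure and rigidity in hyperbolic groups I, Geom.
Funct. Anal. 4 (1994).

\bibitem[S1]{S1} Z. Sela, The isomorphism problem for hyperbolic groups I, Ann. of Math. 141
(1995).

\bibitem[S2]{S2} Z. Sela, Structure and rigidity in (Gromov) hyperbolic groups and discrete
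groups in rank 1 Lie groups II, Geom. Funct. Anal. 7 (1997).

\end{thebibliography}
}
\end{document}
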